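\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb,mathrsfs,bbm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\op}{\operatorname}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\Tr}{\op{Tr}}
\newcommand{\Hol}{\op{Hol}}
\newcommand{\dom}{\op{dom}}
\newcommand{\rk}{\op{rk}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\car}{\mathbbm{1}}
\newcommand{\scal}[2]{\big\langle #1 \big| #2 \big\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}

\title{Sharp Tauberian Theorems and Complex Power Estimates for Spectral Triples}
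\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the conformal deformations $aD^2a$ of a unital $p$-summable spectral triple obey Weyl laws if and only if each heat trace $\Tr[ae^{-tD^2}]$ has a leading term of order $t^{-p/2}$. A recent Tauberian theorem of Ponge gives one implication, assuming a power remainder on a holomorphically closed Fr\'echet algebra. We also show that a local Weyl law with relative error $\lambda^{-\kappa}$ yields Weyl laws for $aD^2a$ with relative error $\lambda^{-\min(\kappa,1)/2}$. In addition, we prove the endpoint form of Ponge's enhancement of the Connes--Sukochev--Zanin lemma, for all exponents, and we continue the associated difference of zeta functions by two orders instead of one. Examples show that all these exponents are best possible. There is no regularity assumption, and $p$ is any positive number.
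\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Building on work of McDonald--Sukochev--Zanin~\cite{MSZ}, Ponge~\cite{Po1} showed that semiclassical Weyl laws and integration formulas for a spectral triple follow from classical Weyl laws for the operators $aD^2a$. He calls the latter Condition~(W). In~\cite{Po2} he obtained sufficient conditions for it in three steps: an estimate for differences of complex powers, a continuation theorem for differences of zeta functions, and a Tauberian theorem. In this paper we give the optimal form of each of these results. The main one is Theorem~\ref{thm:Taub}, which characterizes Condition~(W). We also determine how much of a remainder estimate passes from $D$ to $aD^2a$ (Theorem~\ref{thm:Rem}).

We fix a unital $p$-summable spectral triple $(\sA,\sH,D)$, with $p>0$; definitions are recalled in Section~\ref{sec:Prelim}. We write $\overline{\sA}$ for the norm closure of $\sA$, and $\sA_{++}$ for the set of those $a\in\sA$ that are positive and invertible as operators. Powers of a positive operator are taken to be zero on its kernel. We set $E_\lambda=\car_{[0,\lambda]}(|D|)$, and for $a\in\sA_{++}$ we let $N_a(\lambda)$ be the number of eigenvalues of $aD^2a$ in $[0,\lambda^2]$.

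\subsection{Sharp CSZ Lemma}
Given $\alpha>0$ and $a\in\sA_{++}$, consider the operators
\begin{equation*}
 T(s):=\big(a^{\frac12}|D|^{-\alpha}a^{\frac12}\big)^s-|D|^{-\alpha s}a^s,\qquad \Re s>0.
\end{equation*}
Differences of this type were estimated by Connes--Sukochev--Zanin~\cite[Lemma~5.3]{CSZ} (the CSZ Lemma) and by Sukochev--Zanin~\cite{SZ}. Ponge~\cite[Theorem~C]{Po2} proved that $T(s)\in\sL_{(\alpha s+1-\epsilon)^{-1}p,\infty}$ when $\alpha\leq1$, $s>1$ and $0<\epsilon<1$. We remove the loss $\epsilon$ and both restrictions on the parameters.

\begin{theoremalph}[Sharp CSZ Lemma]\label{thm:CSZ}
Let $\alpha>0$ and $a\in\sA_{++}$.
\begin{enumerate}
\item[(i)] $T(s)$ extends to a holomorphic family of compact operators on the half-plane $\Re s>-\alpha^{-1}$, and on that half-plane
\begin{equation*}
 T(s)\in\sL_{(\alpha\Re s+1)^{-1}p,\infty}.
\end{equation*}
\item[(ii)] For every $q>0$, we have $T(s)\in\Hol\big(\Re s>\alpha^{-1}(q^{-1}p-1);\sL_q\big)$.
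\end{enumerate}
For all $p$ and $\alpha$ there is an example in which $T(s)\notin(\sL_{(\alpha\Re s+1)^{-1}p,\infty})_0$ whenever $s\neq0$.
\end{theoremalph}

Part~(ii) was known for $\alpha\leq1$ and $\Re s>1$ (see~\cite[Theorem~D]{Po2}). By the last assertion, $T(s)$ need not be trace-class once $\alpha\Re s\leq p-1$. Nevertheless, its trace can be continued one order further.

\begin{theoremalph}[Differences of Zeta Functions]\label{thm:Zeta}
Let $\alpha>0$ and $a\in\sA_{++}$. The function
\begin{equation*}
 \Tr\Big[\big(a^{\frac12}|D|^{-\alpha}a^{\frac12}\big)^s\Big]-\Tr\big[a^s|D|^{-\alpha s}\big],\qquad \Re s>\alpha^{-1}p,
\end{equation*}
extends holomorphically to $\Re s>\alpha^{-1}(p-2)$. For all $p$ and $\alpha$ there is an example in which it has a pole on the line $\Re s=\alpha^{-1}(p-2)$.
\end{theoremalph}

The half-plane obtained in~\cite[Corollary~E]{Po2} is $\alpha\Re s>\max(p-1,\alpha)$, for $\alpha\leq1$ and $\alpha<p$. Earlier, Sukochev--Zanin~\cite[Theorem~5.4.2]{SZ} reached $\Re s>p-1$ for $\alpha=1$ and $p>2$ under regularity assumptions. Their theorem also covers non-unital triples, which we do not consider.

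\subsection{Tauberian Theorem}
The third result characterizes Condition~(W). The boundary behaviour that appears in it is defined in Section~\ref{sec:Scalar}. It is weaker than the existence of a continuous extension to $\Re s\geq p$.

\begin{theoremalph}[Tauberian Theorem]\label{thm:Taub}
Let $\tau$ be a non-zero positive linear functional on $\overline{\sA}$. The following conditions are equivalent.
\begin{itemize}
\item \textup{\textbf{Condition (W).}} For all $a\in\sA_{++}$, we have $\lambda^{-p}N_a(\lambda)\to\tau(a^{-p})$ as $\lambda\to\infty$.
\item \textup{\textbf{Condition (L).}} For all $a\in\sA$, we have $\lambda^{-p}\Tr[aE_\lambda]\to\tau(a)$ as $\lambda\to\infty$.
\item \textup{\textbf{Condition (H$'$).}} For all $a\in\sA$, we have $t^{p/2}\Tr[ae^{-tD^2}]\to\Gamma(1+\frac p2)\tau(a)$ as $t\to0^+$.
\item \textup{\textbf{Condition (Z$'$).}} For all $a\in\sA$, the function $\Tr[a|D|^{-s}]-p\tau(a)(s-p)^{-1}$ has local pseudofunction boundary behaviour on $\Re s=p$.
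\end{itemize}
Moreover, suppose only that $\lim\lambda^{-p}N_a(\lambda)$ exists for all $a\in\sA_{++}$ and is non-zero for $a=1$. Then these conditions hold for a unique $\tau$, and $\tau$ is a trace.
\end{theoremalph}

In~\cite[Theorem~F]{Po2} Condition~(W) is deduced from either of two conditions, (H) and~(Z). The first asks for a remainder $O(t^\delta)$ in~(H$'$), and the second for a continuous extension in~(Z$'$). Both are imposed on a holomorphically closed Fr\'echet algebra containing $\sA$. Neither is necessary: they both fail for $\sA=\C$ and $\Tr[E_\lambda]=\lambda^p(1+1/\log\lambda)+O(1)$, although (W) holds. By Theorem~\ref{thm:Taub}, the leading term of the heat traces on $\sA$ can replace Condition~(W) in all the results of~\cite{Po1}.

The equivalence of (L), (H$'$) and (Z$'$) is scalar Tauberian theory; for the first two see also Hekkelman--McDonald~\cite{HM}, where (H$'$) is called a local Weyl law. What is new is their equivalence with~(W). The proof uses no complex powers. It reorders products under the trace, as in proofs of Szeg\H{o} limit theorems~\cite{Wi,HM}, and it applies to general pairs of operators.

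\begin{theoremalph}\label{thm:Pairs}
Let $q>0$, and let $A,B$ be bounded positive operators such that $B\in\sL_{q,\infty}$ and $[A,B]\in(\sL_{q,\infty})_0$. Given $c\geq0$, we have
\begin{equation*}
 \lim_{j\to\infty}j\,\mu_j\big(A^{\frac12}BA^{\frac12}\big)^q=c
\end{equation*}
if and only if $\Tr[A^sB^s]-qc(s-q)^{-1}$ has local pseudofunction boundary behaviour on $\Re s=q$.
\end{theoremalph}

The ``if'' part is proved in~\cite{MSZ} assuming a continuous extension, $q>2$ and $[A^{1/2},B]\in\sL_{q/2,\infty}$. The authors expected the restriction $q>2$ to be inessential, and this was confirmed for spectral triples in~\cite{Po2}.

\subsection{Remainder estimates}
Let $0<\kappa\leq p$, and let $\tau$ be a positive functional on $\overline{\sA}$. We say that $a\in\sA_{++}$ satisfies \emph{Condition~$(\textup{L}_\kappa)$} if there is $C>0$ such that
\begin{equation*}
 \big|\Tr[f(a)E_\lambda]-\tau(f(a))\lambda^p\big|\leq C\lambda^{p-\kappa}
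\end{equation*}
for all $\lambda\geq1$ and all monotone continuous functions $f:\R\to[0,1]$. By the uniform boundedness principle, this holds if $\Tr[gE_\lambda]=\tau(g)\lambda^p+O(\lambda^{p-\kappa})$ for each $g\in\overline{\sA}$.

\begin{theoremalph}[Tauberian Theorem with Remainder]\label{thm:Rem}
If $a\in\sA_{++}$ satisfies Condition~$(\textup{L}_\kappa)$, then
\begin{equation*}
 N_a(\lambda)=\tau\big(a^{-p}\big)\lambda^p+O\big(\lambda^{p-\frac12\min(\kappa,1)}\big).
\end{equation*}
Whenever $0<\kappa<p$, there is an example in which $O$ cannot be replaced by $o$.
\end{theoremalph}

The halving of the exponent already occurs when $a$ and $D$ commute. It parallels the relation between box discrepancy and isotropic discrepancy in the plane (see~\cite[Chapter~2]{KN}). On closed manifolds with smooth $a$, microlocal analysis gives a better remainder~\cite{Ho}. The examples show that no argument based only on Condition~$(\textup{L}_\kappa)$ can do so.

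As an illustration, let $\Delta$ be the flat Laplacian of an $n$-dimensional quantum torus with standard trace $\tau_0$, and take $D=\sqrt\Delta$ as in~\cite{Po1}. Then $\Tr[gE_\lambda]=\tau_0(g)\,\#\{k\in\Z^n;\,|k|\leq\lambda\}$, so Condition~$(\textup{L}_1)$ holds. For every smooth positive invertible $a$ we obtain
\begin{equation*}
 N_a(\lambda)=|\mathbb{B}^n|\,\tau_0\big(a^{-n}\big)\lambda^n+O\big(\lambda^{n-\frac12}\big).
\end{equation*}
The leading term is known (see~\cite{FK,MSZ,Po1}). We are not aware of an earlier power-saving remainder.

\subsection{Organization of the paper}
Section~\ref{sec:Prelim} fixes notation and records some standard tools. Section~\ref{sec:Dyadic} compares the spectral decompositions of $|D|^{-\alpha}$ and $a^{1/2}|D|^{-\alpha}a^{1/2}$, and Section~\ref{sec:CSZ} deduces Theorems~\ref{thm:CSZ} and~\ref{thm:Zeta}. Theorems~\ref{thm:Taub} and~\ref{thm:Pairs} are proved in Section~\ref{sec:Taub}, and Theorem~\ref{thm:Rem} in Section~\ref{sec:Rem}. These two sections depend only on Section~\ref{sec:Prelim}. All the optimality assertions are proved in Appendix~\ref{app:Opt}.

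\section{Preliminaries}\label{sec:Prelim}
This section sets up notation and collects the general facts that are used later. We write $x\lesssim y$ if $x\leq Cy$ with $C$ independent of the running indices and of the large parameter.

\subsection{Weak Schatten classes}
Let $\mu_0(T)\geq\mu_1(T)\geq\cdots$ be the singular values of a compact operator $T$. For $q>0$, the ideals $\sL_q\subseteq(\sL_{q,\infty})_0\subseteq\sL_{q,\infty}$ are defined by the conditions $\|T\|_q^q=\sum\mu_j(T)^q<\infty$, $\mu_j(T)=o(j^{-1/q})$, and $\|T\|_{q,\infty}=\sup(j+1)^{1/q}\mu_j(T)<\infty$, respectively. We write $\Hol(\Omega;\sL_q)$ for the space of maps $\Omega\to\sL_q$ that are complex differentiable in the quasi-norm topology.

\begin{lemma}\label{lem:Sum}
Let $(P_k)_{k\geq0}$ and $(Q_k)_{k\geq0}$ be projections of rank $O(2^{kp})$. Let $B_{jk}(z)=Q_jB_{jk}(z)P_k$ be entire families such that, locally uniformly in $z$,
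\begin{equation}\label{eq:Block}
 \|B_{jk}(z)\|\lesssim\big(2^{-j\Re z}+2^{-k\Re z}\big)2^{-\max(j,k)}.
\end{equation}
Then $B(z)=\sum_{j,k}B_{jk}(z)$ converges in norm, locally uniformly on $\Re z>-1$. Moreover, $B(z)\in\sL_{(\Re z+1)^{-1}p,\infty}$, and $B\in\Hol(\Re z>q^{-1}p-1;\sL_q)$ for every $q>0$.
\end{lemma}

\begin{proof}
Suppose that $\rk R_n\lesssim2^{np}$ and $\|R_n\|\leq M2^{-n\gamma}$ with $\gamma>0$. Then $\sum_{m<n}R_m$ has rank $O(2^{np})$ and $\sum_{m\geq n}R_m$ has norm $O(M2^{-n\gamma})$. Hence
\begin{equation}\label{eq:RankNorm}
 \Big\|\sum_nR_n\Big\|_{\gamma^{-1}p,\infty}\lesssim M.
\end{equation}
Set $R_n(z)=\sum_{\min(j,k)=n}B_{jk}(z)$. For $\Re z>-1$, the norms of the terms add up to $O(2^{-n(\Re z+1)})$. We have $(1-Q_n)R_n(z)(1-P_n)=0$, so $R_n(z)$ and all its Taylor coefficients have rank $O(2^{np})$. This gives the first two assertions.

Now take a closed disc $|z-z_0|\leq\rho$ on which $\Re z+1\geq\gamma>q^{-1}p$. By Cauchy's estimates, the $m$-th Taylor coefficient of $R_n$ at $z_0$ has norm $O(\rho^{-m}2^{-n\gamma})$. By~\eqref{eq:RankNorm}, $B(z)=\sum_m(z-z_0)^mB_m$ with $\|B_m\|_q\lesssim\rho^{-m}$. As $\|\cdot\|_q^{\min(q,1)}$ is subadditive, $B$ is differentiable at $z_0$ in $\sL_q$.
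\end{proof}

The next lemma is an elementary case of the theory of double operator integrals~\cite{BS}. Let $X$ and $Y$ be selfadjoint operators on finite-dimensional spaces, with spectra in compact intervals $J$ and $I$, respectively. If $R$ maps the first space to the second and $\phi$ is a function on $I\times J$, we let $\phi\circ R$ be the operator obtained by multiplying the entries of $R$, in eigenbases of $Y$ and $X$, by $\phi(y,x)$.

\begin{lemma}\label{lem:Schur}
If $\phi$ is $C^1$, then $\|\phi\circ R\|\leq\big(\sup|\phi|+|I|\sup|\partial_y\phi|\big)\|R\|$.
\end{lemma}

\begin{proof}
With $y_0=\min I$, we have $\phi\circ R=R\,\phi(y_0,X)+\int_I\car_{[t,\infty)}(Y)\,R\,\partial_y\phi(t,X)\,dt$.
\end{proof}

\subsection{Spectral triples}
In a spectral triple, $\sA$ is a unital $*$-algebra of bounded operators on a separable Hilbert space $\sH$, the operator $D$ is selfadjoint with compact resolvent, and each $a\in\sA$ preserves $\dom D$ and has bounded commutator with $D$. The triple is $p$-summable if the partial inverse $D^{-1}$ is in $\sL_{p,\infty}$. We let $\Pi_0$ be the projection onto $\ker D$.

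Let $\sA_1$ consist of all $g\in\overline{\sA}$ that preserve $\dom D$ and have bounded commutator with $D$. It is a Banach $*$-algebra for the norm $\|g\|_\Lip=\|g\|+\|[D,g]\|$, and it is stable under holomorphic functional calculus (see~\cite{BC} and~\cite[Appendix~A]{Po2}). Thus, for $a\in\sA_{++}$, the elements $\log a$, $a^z$ and $(z-a)^{-1}$ lie in $\sA_1$, and the last two are holomorphic in $z$. Duhamel's formula gives
\begin{equation}\label{eq:Duhamel}
 \|[e^{itD},g]\|\leq|t|\,\|[D,g]\|,\qquad\|[D,e^{ita}]\|\leq|t|\,\|[D,a]\|,\qquad t\in\R,\ g\in\sA_1.
\end{equation}

\subsection{Scalar Tauberian theorems}\label{sec:Scalar}
Let $G$ be holomorphic on $\Re s>q$. It has \emph{local pseudofunction boundary behaviour} on $\Re s=q$ if $G(\sigma+i\,\cdot)$ has a distributional limit as $\sigma\downarrow q$ which, on each bounded interval, agrees with the Fourier transform of a bounded function vanishing at infinity. For integers $k>q$, set
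\begin{equation*}
 w(x)=\frac{x}{1+x},\qquad I_k=\int_0^\infty w(x^{-1})^k\,qx^{q-1}dx=\frac{\Gamma(q+1)\Gamma(k-q)}{\Gamma(k)}.
\end{equation*}

\begin{proposition}\label{prop:Scalar}
Let $n$ be a non-decreasing right-continuous function on $(0,\infty)$ that vanishes near $0$ and is $O(\lambda^q)$. For $c\geq0$ and any integer $k>q$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda^{-q}n(\lambda)\to c$ as $\lambda\to\infty$.
\item[(b)] $t^{q/2}\int e^{-tx^2}dn(x)\to\Gamma(1+\frac q2)c$ as $t\to0^+$.
\item[(c)] $\lambda^{-q}\int w(\lambda/x)^kdn(x)\to cI_k$ as $\lambda\to\infty$.
\item[(d)] $\int x^{-s}dn(x)-qc(s-q)^{-1}$ has local pseudofunction boundary behaviour on $\Re s=q$.
\end{enumerate}
\end{proposition}

The equivalences of (a) with (b) and (c) are Karamata's theorems for the Laplace and Stieltjes transforms~\cite[\S1.7]{BGT}. The equivalence with (d) is Korevaar's form of the Wiener--Ikehara theorem~\cite{Ko} (see also~\cite{DV}).

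\section{Dyadic Estimates}\label{sec:Dyadic}
The estimates of this section replace the Factorization Lemma of~\cite{Po2}. Fix $\alpha>0$ and a positive invertible $a\in\sA_1$, and set
\begin{equation*}
 X=|D|^{-\alpha},\qquad Y=a^{\frac12}Xa^{\frac12}.
\end{equation*}
Theorems~\ref{thm:CSZ} and~\ref{thm:Zeta} are unaffected if $D$ and $a$ are multiplied by positive constants. In this section and the next we therefore assume that $a\leq1$ and that $|D|\geq1$ on $(\ker D)^\perp$. Then $X\leq1$ and $Y\leq1$.

For $k\geq0$, let $P_k$ and $Q_k$ be the spectral projections of $X$ and $Y$ for the interval $(2^{-(k+1)\alpha},2^{-k\alpha}]$. As $\mu_j(Y)\leq\mu_j(X)$, both have rank $O(2^{kp})$. Let $\Pi_0'$ be the projection onto $\ker Y=a^{-1/2}\ker D$. The constants below depend on $a$ only through upper bounds for $\|a^{\pm1/2}\|_\Lip$.

\begin{lemma}\label{lem:PP}
For $g\in\sA_1$, and locally uniformly in $z\in\C$, we have
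\begin{equation*}
 \big\|P_j\big[|D|^{-z},g\big]P_k\big\|\lesssim\big(2^{-j\Re z}+2^{-k\Re z}\big)2^{-\max(j,k)}\|g\|_\Lip.
\end{equation*}
\end{lemma}

\begin{proof}
The operator in question is $|D|^{-z}Z-Z|D|^{-z}$, where $Z=P_jgP_k$. If $k\geq j+2$, the identity $Z=(DZ-P_j[D,g]P_k)D^{-1}P_k$ gives $\|Z\|\leq\frac12\|Z\|+2^{-k}\|[D,g]\|$, and the estimate follows. The case $j\geq k+2$ follows by taking adjoints.

If $|j-k|\leq1$, fix $\psi\in C_c^\infty(\R\setminus0)$ equal to $1$ for $\frac12\leq|x|\leq4$, and set $\psi_z(x)=\psi(x)|x|^{-z}$. The operator then equals $2^{-kz}P_j[\psi_z(2^{-k}D),g]P_k$. By Fourier inversion and~\eqref{eq:Duhamel}, the commutator has norm $O(2^{-k}\|[D,g]\|)$.
\end{proof}

Set $D_1=|D|+\Pi_0$. For $g\in\sA_1$ we have $\|D_1g^*D_1^{-1}\|\lesssim\|g\|_\Lip$. By interpolation and duality,
\begin{equation}\label{eq:Sobolev}
 \|D_1^{-r}g\xi\|\lesssim\|g\|_\Lip\|D_1^{-r}\xi\|,\qquad0\leq r\leq1,\ \xi\in\sH.
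\end{equation}
In particular, $\|D_1^{-1}gP_k\|\lesssim2^{-k}\|g\|_\Lip$. The same bound holds for the projections $Q_k$.

\begin{lemma}\label{lem:High}
For $g\in\sA_1$, we have $\|D_1^{-1}gQ_k\|\lesssim2^{-k}\|g\|_\Lip$.
\end{lemma}

\begin{proof}
Set $Z=a^{1/2}Q_k$ and $\nu(r)=\|D_1^{-r}(1-\Pi_0)Z\|$, and let $0\leq r\leq1$. As the range of $Q_k$ is orthogonal to $\ker Y$, we have $\Pi_0a^{-1}Z=0$, that is, $\Pi_0a^{-1}\Pi_0Z=-\Pi_0a^{-1}(1-\Pi_0)Z$. Since $\Pi_0a^{-1}\Pi_0\geq\Pi_0$, it follows from~\eqref{eq:Sobolev} that $\|\Pi_0Z\|\lesssim\nu(r)$. Therefore,
\begin{equation}\label{eq:Kernel}
 \|D_1^{-r}Z\|\lesssim\nu(r).
\end{equation}
Next, $XZ=a^{-1}ZYQ_k$. Using~\eqref{eq:Sobolev} and~\eqref{eq:Kernel} we get
\begin{equation*}
 \nu(r+\alpha)=\|D_1^{-r}XZ\|\lesssim2^{-k\alpha}\|D_1^{-r}Z\|\lesssim2^{-k\alpha}\nu(r).
\end{equation*}
Let $m$ be the least integer with $m\alpha\geq1$. Starting from $\nu(0)\leq1$ and iterating, we obtain $\nu(m\alpha)\lesssim2^{-km\alpha}$. H\"older's inequality for the spectral measures of $D_1$ then gives $\nu(1)\leq\nu(m\alpha)^{1/(m\alpha)}\lesssim2^{-k}$. As $gQ_k=ga^{-1/2}Z$, the lemma follows from~\eqref{eq:Sobolev} and~\eqref{eq:Kernel}.
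\end{proof}

We record two consequences. First, $\Pi_0=\Pi_0D_1^{-1}$ and $\Pi_0'=\Pi_0'a^{1/2}\Pi_0a^{-1/2}$, so
\begin{equation}\label{eq:KerBlocks}
 \|\Pi gP_k\|+\|\Pi gQ_k\|\lesssim2^{-k}\|g\|_\Lip\qquad\text{for }\Pi\in\{\Pi_0,\Pi_0'\}.
\end{equation}
Second, $XP_la^{1/2}Q_k=P_la^{-1/2}Q_kY$, and $\|P_la^{-1/2}Q_k\|\lesssim2^{l-k}$ by Lemma~\ref{lem:High}. Hence
\begin{equation}\label{eq:PQ}
 \|P_la^{\frac12}Q_k\|\lesssim2^{-(1+\alpha)(k-l)_+}.
\end{equation}

\begin{proposition}\label{prop:Key}
Set $e(j,k)=2^{-\alpha\min(j,k)-\max(j,k)}$. For $g\in\sA_1$, we have
\begin{equation*}
 \big\|Q_ja^{\frac12}[X,g]P_k\big\|+\big\|Q_ja^{\frac12}[X,g]a^{\frac12}Q_k\big\|\lesssim e(j,k)\|g\|_\Lip.
\end{equation*}
\end{proposition}

\begin{proof}
We may assume that $\|g\|_\Lip=1$. Increasing one argument of $e$ by $1$ divides $e$ by $2$ or by $2^\alpha$. As $1+\alpha>\max(1,\alpha)$, summing two geometric series gives
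\begin{equation}\label{eq:Conv}
 \sum_{l\geq0}2^{-(1+\alpha)(j-l)_+}e(l,k)\lesssim e(j,k).
\end{equation}
In the first operator, insert $1=\Pi_0+\sum P_l$ to the left of the commutator. By Lemma~\ref{lem:PP}, \eqref{eq:PQ} and~\eqref{eq:Conv}, the $P_l$ contribute $O(e(j,k))$. As $\Pi_0[X,g]P_k=-\Pi_0gP_kX$, the remaining term is $O(2^{-j}2^{-(1+\alpha)k})$ by~\eqref{eq:KerBlocks}, and this is $O(e(j,k))$.

In the second operator, insert $1=\Pi_0+\sum P_l$ to the right of the commutator. The $P_l$ contribute $O(e(j,k))$ by the first estimate, \eqref{eq:PQ} and~\eqref{eq:Conv}. As $Q_ja^{1/2}[X,g]\Pi_0=YQ_ja^{-1/2}g\Pi_0$, the remaining term is $O(2^{-(1+\alpha)j}2^{-k})$ by~\eqref{eq:KerBlocks}, which is again $O(e(j,k))$.
\end{proof}

\section{Sharp CSZ Lemma}\label{sec:CSZ}
We now prove the positive assertions of Theorems~\ref{thm:CSZ} and~\ref{thm:Zeta}, with the notation of Section~\ref{sec:Dyadic}. We write $\sigma=\Re s$. All estimates are locally uniform in $s\in\C$.

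\subsection{Proof of the Sharp CSZ Lemma}
For $\sigma>0$, we have
\begin{equation}\label{eq:Split}
 T(s)a^{\frac12}=S(s)-\big[X^s,a^{s+\frac12}\big],\qquad\text{where }S(s):=Y^sa^{\frac12}-a^{s+\frac12}X^s.
\end{equation}
The blocks $Q_jS(s)P_k$ are entire functions of $s$. We express them in terms of commutators, by a variant of the integral representation of~\cite{CSZ,SZ} that is valid for all $s$.

Let $\Gamma$ be a contour in $\Re\zeta>0$ that winds once around $\Sp(a)$. For $x,y>0$, the function
\begin{equation*}
 \phi_\zeta(y,x)=\frac{y^s-\zeta^sx^s}{y-\zeta x}
\end{equation*}
is holomorphic in $\Re\zeta>0$. Suppose that $X\xi=x\xi$ and $Y\eta=y\eta$. As $a^{1/2}Xa=Ya^{1/2}$, we have
\begin{equation*}
 \scal{\eta}{a^{\frac12}\big[X,a(\zeta-a)^{-1}\big]\xi}=\scal{\eta}{a^{\frac12}(y-xa)(\zeta-a)^{-1}\xi},
\end{equation*}
the inner product being linear in its second argument. Multiply by $(2\pi i)^{-1}\phi_\zeta(y,x)$ and integrate over $\Gamma$. The right-hand side becomes $\scal{\eta}{a^{1/2}(y^s-x^sa^s)\xi}=\scal{\eta}{S(s)\xi}$. Thus,
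\begin{equation}\label{eq:Rep}
 Q_jS(s)P_k=\frac1{2\pi i}\int_\Gamma\phi_\zeta\circ\Big(Q_ja^{\frac12}\big[X,a(\zeta-a)^{-1}\big]P_k\Big)d\zeta.
\end{equation}

We have $\phi_\zeta(y,x)=x^{s-1}f(y/x)$, with $f(r)=(r^s-\zeta^s)/(r-\zeta)$. This function is smooth in $(r,\zeta,s)$. Considering $r\to0$ and $r\to\infty$, we see that $|f(r)|+r|f'(r)|\lesssim(1+r^\sigma)/(1+r)$, uniformly in $\zeta\in\Gamma$. Hence
\begin{equation*}
 |\phi_\zeta(y,x)|+y|\partial_y\phi_\zeta(y,x)|\lesssim\frac{x^\sigma+y^\sigma}{x+y}.
\end{equation*}
Applying Lemma~\ref{lem:Schur} and Proposition~\ref{prop:Key} to~\eqref{eq:Rep}, we get
\begin{equation*}
 \|Q_jS(s)P_k\|\lesssim\big(2^{-j\alpha\sigma}+2^{-k\alpha\sigma}\big)2^{\alpha\min(j,k)}e(j,k)=\big(2^{-j\alpha\sigma}+2^{-k\alpha\sigma}\big)2^{-\max(j,k)}.
\end{equation*}

It remains to treat the kernels. We have $\Pi_0'S(s)\Pi_0=0$. By~\eqref{eq:KerBlocks}, the operators
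\begin{equation*}
 \Pi_0'S(s)P_k=-\Pi_0'a^{s+\frac12}P_kX^s\qquad\text{and}\qquad Q_kS(s)\Pi_0=Y^sQ_ka^{\frac12}\Pi_0
\end{equation*}
have norm $O(2^{-k(\alpha\sigma+1)})$. So, after adding $\Pi_0$ to $P_0$ and $\Pi_0'$ to $Q_0$, both families of projections sum to $1$, and the blocks of $S(s)$ satisfy~\eqref{eq:Block} with $z=\alpha s$. By Lemma~\ref{lem:PP} and~\eqref{eq:KerBlocks}, so do the blocks $P_j[X^s,a^{s+1/2}]P_k$. Applying Lemma~\ref{lem:Sum} to both terms of~\eqref{eq:Split} proves parts (i) and~(ii) of Theorem~\ref{thm:CSZ}.\qed

\subsection{Differences of zeta functions}
To prove Theorem~\ref{thm:Zeta} we interpolate between the two traces. For $0\leq\theta\leq1$, set
\begin{equation*}
 Y_\theta=a^{\frac\theta2}Xa^{\frac\theta2},\qquad h=\log a,\qquad g=a^{(1-\theta)s},\qquad\Phi_s(\theta)=\Tr\big[Y_\theta^sg\big].
\end{equation*}
The function to be continued is $\Phi_s(1)-\Phi_s(0)$. Let $h_{mn}$ and $g_{mn}$ be the matrix entries of $h$ and $g$ in an orthonormal eigenbasis of $Y_\theta$, with eigenvalues $y_m\geq0$. With the convention $0^s=0$, define $K_s(y,y)=0$ and
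\begin{equation*}
 K_s(y,y')=\frac{y+y'}2\cdot\frac{y^s-y'^s}{y-y'}-\frac s2\big(y^s+y'^s\big),\qquad y\neq y'.
\end{equation*}

\begin{lemma}\label{lem:Deriv}
For $\sigma$ large enough, $\Phi_s$ is $C^1$ on $[0,1]$, and its derivative is
\begin{equation}\label{eq:Xi}
 \Xi(\theta,s):=\sum_{m,n}K_s(y_m,y_n)h_{mn}g_{nm}.
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $l>\alpha^{-1}p$, and let $\sigma>l+3$. The map $\theta\mapsto Y_\theta$ is $C^1$ in $\sL_l$, with derivative $\frac12(hY_\theta+Y_\theta h)$, so $Y_\theta^l$ is $C^1$ in $\sL_1$. The functions $y^{s-l}$ and $y^s$ on $[0,1]$ extend to compactly supported $C^3$ functions on $\R$. By the Daletskii--Krein formula (see~\cite{BS}), $Y_\theta^{s-l}$ and $Y_\theta^s$ are $C^1$ in norm, and the derivative of $Y_\theta^s$ has entries
\begin{equation*}
 \frac{y_m^s-y_n^s}{y_m-y_n}\cdot\frac{y_m+y_n}2\,h_{mn},
\end{equation*}
to be read as $sy_m^sh_{mn}$ when $y_m=y_n$. It follows that $Y_\theta^s=Y_\theta^lY_\theta^{s-l}$ is $C^1$ in $\sL_1$. As $h$ and $g$ commute, the derivative of $g$ contributes
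\begin{equation*}
 -\frac s2\Tr\big[Y_\theta^s(hg+gh)\big]=-\frac s2\sum_{m,n}\big(y_m^s+y_n^s\big)h_{mn}g_{nm}.
\end{equation*}
Both double series are dominated by a multiple of $\sum(y_m^\sigma+y_n^\sigma)|h_{mn}||g_{nm}|<\infty$. Adding them gives~\eqref{eq:Xi}.
\end{proof}

The gain of two orders comes from the fact that $K_s$ vanishes to second order on the diagonal. For $y,y'>0$ and $\rho=\frac12\log(y/y')$, we have
\begin{equation*}
 K_s(y,y')=(yy')^{\frac s2}\big[\coth(\rho)\sinh(s\rho)-s\cosh(s\rho)\big].
\end{equation*}
The bracket is a smooth even function of $\rho$ that vanishes at $0$ and is $O(\cosh(\sigma\rho))$. As $\tanh\rho=(y-y')/(y+y')$, we obtain
\begin{equation}\label{eq:K}
 |K_s(y,y')|\lesssim\big(y^\sigma+y'^\sigma\big)\Big(\frac{y-y'}{y+y'}\Big)^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Zeta}]
We apply Section~\ref{sec:Dyadic} to $a^\theta$, so that $Q_k$ now refers to $Y_\theta$. The constants are uniform in $\theta$. As $h$ commutes with $a$, we have $[Y_\theta,h]=a^{\theta/2}[X,h]a^{\theta/2}$. Proposition~\ref{prop:Key} and the bound on ranks give
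\begin{equation*}
 \|Q_j[Y_\theta,h]Q_k\|_2\lesssim2^{\frac p2\min(j,k)}e(j,k).
\end{equation*}
The same holds for $g$. The entries of $[Y_\theta,h]$ are $(y_m-y_n)h_{mn}$, and similarly for $g$. Consider the terms of~\eqref{eq:Xi} for which $y_m$ belongs to $Q_j$ and $y_n$ to $Q_k$. By~\eqref{eq:K} and the Cauchy--Schwarz inequality, their absolute values add up to at most a constant times
\begin{equation*}
 \big(2^{-j\alpha\sigma}+2^{-k\alpha\sigma}\big)2^{p\min(j,k)-2\max(j,k)}.
\end{equation*}
The sum of these quantities over $j$ and $k$ is $O\big(\sum_k2^{k(p-2-\alpha\sigma)}\big)$. Furthermore, $K_s(y,0)=\frac12(1-s)y^s$ and $\ker Y_\theta$ has the same dimension as $\ker D$. So, by~\eqref{eq:KerBlocks}, the terms that pair $\ker Y_\theta$ with $Q_k$ contribute $O(2^{-k(\alpha\sigma+2)})$.

Thus $\Xi(\theta,\cdot)$ is holomorphic on $\alpha\sigma>p-2$, and is locally bounded there uniformly in $\theta$. For $\sigma$ large, $\Xi$ is continuous in $\theta$ by Lemma~\ref{lem:Deriv}. By Vitali's theorem it is then continuous in $\theta$ for every $s$ in the half-plane. The function $\int_0^1\Xi(\theta,s)d\theta$ is the required extension.
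\end{proof}

\section{Tauberian Theorem}\label{sec:Taub}
In this section we prove Theorems~\ref{thm:Pairs} and~\ref{thm:Taub}. Both implications between (W) and (L) come from a single family of holomorphic functions, which we introduce first.

For a positive compact operator $Z$, set $n(\lambda;Z)=\Tr[\car_{[1/\lambda,\infty)}(Z)]$. Let $B\in\sL_{q,\infty}$ be positive, and set $v=w(\lambda B)$. As $n(x;B)\leq Cx^q$ for all $x>0$, an integration by parts gives
\begin{equation}\label{eq:vk}
 \Tr\big[v^k\big]\leq C\lambda^qI_k\qquad\text{for all integers }k>q.
\end{equation}
Given an integer $k>q$ and a bounded selfadjoint operator $g$, define
\begin{equation*}
 \Theta_\lambda(z)=\lambda^{-q}\Tr\Big[\big((1+zvg)^{-1}v(1+zg)\big)^k\Big],\qquad|z|\,\|g\|<1.
\end{equation*}
By~\eqref{eq:vk} and H\"older's inequality, these functions are holomorphic and locally bounded, uniformly in $\lambda$. If $z$ is real and $A=1+zg$, then $1+\lambda BA=(1+\lambda B)(1+zvg)$. Hence $(1+zvg)^{-1}vA=(1+\lambda BA)^{-1}\lambda BA$. This operator is similar to $w(\lambda A^{1/2}BA^{1/2})$, so
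\begin{equation}\label{eq:Theta}
 \Theta_\lambda(z)=\lambda^{-q}\Tr\Big[w\big(\lambda A^{\frac12}BA^{\frac12}\big)^k\Big].
\end{equation}

\subsection{Pairs of operators}
If $A$ is bounded and positive, the formula $m(I\times J)=\Tr[\car_I(A)\car_J(B)]$ defines a positive measure on $[0,\infty)\times(0,\infty)$, as one sees by computing the trace in an eigenbasis of $B$. Set
\begin{equation*}
 \tilde n(\lambda;A,B)=m\big\{(\beta,x);\ \lambda\beta x\geq1\big\}.
\end{equation*}
This function is at most $n(\lambda\|A\|;B)$. It equals $n(\lambda;AB)$ when $A$ and $B$ commute.

\begin{lemma}\label{lem:Compare}
If $[A,B]\in(\sL_{q,\infty})_0$, then, as $\lambda\to\infty$,
\begin{equation}\label{eq:Compare}
 \Tr\Big[w\big(\lambda A^{\frac12}BA^{\frac12}\big)^k\Big]=\int w(\lambda\beta x)^k\,dm(\beta,x)+o(\lambda^q).
\end{equation}
Consequently, $\lambda^{-q}n(\lambda;A^{1/2}BA^{1/2})\to c$ if and only if $\lambda^{-q}\tilde n(\lambda;A,B)\to c$.
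\end{lemma}

\begin{proof}
Let $g$ be any bounded operator with $[B,g]\in(\sL_{q,\infty})_0$. As $[v,g]=\lambda(1-v)[B,g](1-v)$, we have $\mu_j([v,g])\leq\min(2\|g\|,\lambda\mu_j([B,g]))$. For every $\delta>0$, we have $\mu_j([B,g])\leq\delta j^{-1/q}$ for large $j$. Moreover,
\begin{equation}\label{eq:MinSum}
 \sum_{j\geq1}\min\big(1,\delta\lambda j^{-\frac1q}\big)^k\lesssim(\delta\lambda)^q
\end{equation}
uniformly in $\delta$. Therefore,
\begin{equation}\label{eq:Small}
 \|[v,g]\|_k=o\big(\lambda^{\frac qk}\big).
\end{equation}

Suppose first that $A$ is invertible. After rescaling $A$, we may write $A=1+g$ with $\|g\|<1$. The commutative counterpart of $\Theta_\lambda$ is
\begin{equation*}
 \tilde\Theta_\lambda(z)=\lambda^{-q}\int\bigg(\frac{w(\lambda x)(1+z(\beta-1))}{1+zw(\lambda x)(\beta-1)}\bigg)^kdm(\beta,x).
\end{equation*}
It is also holomorphic and locally bounded on $|z|\,\|g\|<1$, uniformly in $\lambda$. Each Taylor coefficient of $\Theta_\lambda$ at $0$ is a fixed finite linear combination of terms $\lambda^{-q}\Tr[W]$, where $W$ is a word in $v$ and $g$ with at least $k$ letters $v$. The corresponding coefficient of $\tilde\Theta_\lambda$ is obtained by moving all the letters $g$ to the left in each word. Each exchange of adjacent letters changes the trace by $O(\|v\|_k^{k-1}\|[v,g]\|_k)$, which is $o(\lambda^q)$ by~\eqref{eq:vk} and~\eqref{eq:Small}. So every Taylor coefficient of $\Theta_\lambda-\tilde\Theta_\lambda$ tends to $0$. By Cauchy's estimates, $\Theta_\lambda(1)-\tilde\Theta_\lambda(1)\to0$. This is~\eqref{eq:Compare}.

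For general $A$ and $0\leq\delta\leq1$, set $W_\delta=w(\lambda B^{1/2}(A+\delta)B^{1/2})$. The left-hand side of~\eqref{eq:Compare} for $A+\delta$ is $\|W_\delta\|_k^k$, which is $O(\lambda^q)$. The operator $W_\delta-W_0=\delta\lambda(1-W_0)B(1-W_\delta)$ has norm at most $1$, so $\|W_\delta-W_0\|_k\lesssim(\delta\lambda)^{q/k}$ by~\eqref{eq:MinSum}. Replacing $A$ by $A+\delta$ thus changes the trace in~\eqref{eq:Compare} by $O(\delta^{q/k}\lambda^q)$. The same is true of the integral, since $|w(\lambda(\beta+\delta)x)-w(\lambda\beta x)|\leq\min(1,\delta\lambda x)$. Letting $\lambda\to\infty$ and then $\delta\to0$ proves~\eqref{eq:Compare}.

The last assertion follows from the equivalence of (a) and~(c) in Proposition~\ref{prop:Scalar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pairs}]
The limit in the statement means that $\lambda^{-q}n(\lambda;A^{1/2}BA^{1/2})\to c$. For $\Re s>q$, we have $\Tr[A^sB^s]=\int\lambda^{-s}d\tilde n(\lambda;A,B)$. The theorem follows from Lemma~\ref{lem:Compare} and the equivalence of (a) and~(d) in Proposition~\ref{prop:Scalar}.
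\end{proof}

\subsection{From Weyl laws to local Weyl laws}
The converse direction requires no assumption on commutators.

\begin{lemma}\label{lem:Converse}
Let $g$ be bounded and positive, and set $A_z=1+zg$. Assume that the limit $c(z)=\lim\lambda^{-q}n(\lambda;A_z^{1/2}BA_z^{1/2})$ exists for all real $z$ near $0$. Then $c$ is differentiable at $0$, and
\begin{equation*}
 \lim_{\lambda\to\infty}\lambda^{-q}\Tr\big[g\car_{[1/\lambda,\infty)}(B)\big]=q^{-1}c'(0).
\end{equation*}
\end{lemma}

\begin{proof}
By~\eqref{eq:Theta} and Proposition~\ref{prop:Scalar}, $\Theta_\lambda(z)\to c(z)I_k$ for real $z$ near $0$. By Vitali's theorem, $c$ is analytic near $0$ and $\Theta_\lambda'(0)\to c'(0)I_k$. We have $\Theta_\lambda'(0)=k\lambda^{-q}\Tr[g(v^k-v^{k+1})]$ and $qI_k=k(I_k-I_{k+1})$. As this holds for every integer $k>q$, summing over $k$ gives
\begin{equation*}
 \lambda^{-q}\Tr\big[g(v^k-v^l)\big]\longrightarrow q^{-1}c'(0)(I_k-I_l),\qquad l>k>q.
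\end{equation*}
By~\eqref{eq:vk}, $\lambda^{-q}\Tr[gv^l]\leq C\|g\|I_l$, and $I_l\to0$ as $l\to\infty$. Hence $\lambda^{-q}\Tr[gv^k]\to q^{-1}c'(0)I_k$. Now apply Proposition~\ref{prop:Scalar} to the non-decreasing function $\Tr[g\car_{[1/\lambda,\infty)}(B)]$.
\end{proof}

\subsection{Proof of the Tauberian Theorem}
Conditions (L), (H$'$) and (Z$'$) are linear in $a$, and $\sA_{++}$ spans $\sA$. Their equivalence follows from Proposition~\ref{prop:Scalar}, applied to $\Tr[a(E_\lambda-\Pi_0)]$ with $a\in\sA_{++}$.

Set $B=D^{-2}$ and $q=p/2$. For $g\in\sA$, we have $[D^{-1},g]=-D^{-1}[D,g]D^{-1}$ modulo finite rank, so $[B,g]\in\sL_{p/3,\infty}$. By continuity, $[B,g]\in(\sL_{q,\infty})_0$ for all $g\in\overline{\sA}$. In addition, the inverse of $a(D^2+\Pi_0)a$ is $a^{-1}(B+\Pi_0)a^{-1}$, and $\Pi_0$ has finite rank. Therefore,
\begin{equation}\label{eq:Na}
 N_a(\lambda)=n\big(\lambda^2;a^{-1}Ba^{-1}\big)+O(1).
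\end{equation}

Assume Condition~(L). The functionals $\lambda^{-p}\Tr[\,\cdot\,E_\lambda]$, $\lambda\geq1$, are uniformly bounded, so (L) holds on $\overline{\sA}$. Let $a\in\sA_{++}$, and define measures on $\Sp(a)\times[0,\infty)$ by
\begin{equation*}
 m_\lambda(I\times J)=\lambda^{-p}\Tr\big[\car_I(a)\car_J(\lambda^{-1}|D|)\big].
\end{equation*}
For $f$ continuous and $r>0$, we have $\int f(\beta)\car_{[0,r]}(x)\,dm_\lambda\to\tau(f(a))r^p$. Thus $m_\lambda$ converges vaguely to $\nu\otimes px^{p-1}dx$, where $\int f\,d\nu=\tau(f(a))$. For the limit measure, the compact set $\{\beta x\leq1\}$ has mass $\tau(a^{-p})$ and its boundary has mass $0$. Hence
\begin{equation*}
 \lambda^{-p}\,\tilde n\big(\lambda^2;a^{-2},B\big)=m_\lambda\{\beta x\leq1\}+O(\lambda^{-p})\longrightarrow\tau\big(a^{-p}\big).
\end{equation*}
Lemma~\ref{lem:Compare} and~\eqref{eq:Na} now give Condition~(W).

Conversely, assume that $\lim\lambda^{-p}N_a(\lambda)$ exists for all $a\in\sA_{++}$. By~\eqref{eq:Na}, the limit
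\begin{equation*}
 c(A)=\lim_{\lambda\to\infty}\lambda^{-q}n\big(\lambda;B^{\frac12}AB^{\frac12}\big)=\lim_{\lambda\to\infty}\lambda^{-q}n\big(\lambda;A^{\frac12}BA^{\frac12}\big)
\end{equation*}
exists for $A=a^{-2}$. Let $A$ be any positive invertible element of $\overline{\sA}$. For each $\delta\in(0,1)$, there is $a\in\sA_{++}$ with $(1-\delta)a^{-2}\leq A\leq(1+\delta)a^{-2}$. By the min-max principle, the upper and lower limits for $A$ lie between $(1-\delta)^qc(a^{-2})$ and $(1+\delta)^qc(a^{-2})$. So $c(A)$ exists.

Lemma~\ref{lem:Converse} then shows that $\tau'(g)=\lim\lambda^{-p}\Tr[gE_\lambda]$ exists for all positive $g\in\overline{\sA}$, and hence for all $g\in\overline{\sA}$. That is, (L) holds for the positive functional $\tau'$. By the first implication, $\lambda^{-p}N_a(\lambda)\to\tau'(a^{-p})$. The elements $a^{-p}$, $a\in\sA_{++}$, are dense in the positive cone, so these limits determine $\tau'$. In particular, if (W) holds for $\tau$, then $\tau'=\tau$.

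Finally, for $g,g'\in\overline{\sA}$, Proposition~\ref{prop:Scalar}, \eqref{eq:vk} and~\eqref{eq:Small} give
\begin{equation*}
 I_k\,\tau'([g,g'])=\lim\lambda^{-q}\Tr\big[[g,g']v^k\big]=\lim\lambda^{-q}\Tr\big[g[g',v^k]\big]=0.
\end{equation*}
Thus $\tau'$ is a trace, and Theorem~\ref{thm:Taub} is proved.\qed

\section{Remainder Estimates}\label{sec:Rem}
In this section we prove the estimate of Theorem~\ref{thm:Rem}. We localize in the spectrum of $a$ by a smooth partition of unity, in the manner of the IMS localization formula (see~\cite{CFKS}). This attaches to each eigenvector a probability measure concentrated near its eigenvalue, and Condition~$(\textup{L}_\kappa)$ controls the sum of these measures.

Condition~$(\textup{L}_\kappa)$ with $\kappa>1$ implies $(\textup{L}_1)$, so we assume that $\kappa\leq1$. The operator
\begin{equation*}
 D_a=a^{\frac12}Da^{\frac12}=aD+b,\qquad b:=a^{\frac12}[D,a^{\frac12}],
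\end{equation*}
is selfadjoint on $\dom D$ and has compact resolvent. Let $(\xi_j)$ be an orthonormal eigenbasis, with eigenvalues $\omega_j$ ordered by modulus. As $Da-D_a$ is bounded, the min-max principle shows that the square roots of the eigenvalues of $aD^2a=(Da)^*Da$ are $|\omega_j|+O(1)$. It is therefore enough to prove the estimate for $N(\lambda)=\#\{j;\,|\omega_j|\leq\lambda\}$. Note that $N(\lambda)=O(\lambda^p)$.

\subsection{Localization}
Let $\lambda$ be large, and set $\varepsilon=\lambda^{-\kappa/2}$, so that $\varepsilon^{-1}\leq\varepsilon\lambda$. Fix a real function $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, and define
\begin{equation*}
 \chi_\beta=\varepsilon^{-\frac12}\chi\big(\varepsilon^{-1}(a-\beta)\big),\qquad M(\mu)=\int\Tr\big[\chi_\beta^2E_{\mu/\beta}\big]d\beta.
\end{equation*}
We have $\int\chi_\beta^2d\beta=1$, and $\chi_\beta=0$ for $\beta$ outside a fixed interval $[c_1,c_2]\subseteq(0,\infty)$. The function of $a$ that defines $\chi_\beta^2$ is a difference of two monotone continuous functions of size $O(\varepsilon^{-1})$. Moreover, $\int\beta^{-p}\chi_\beta^2d\beta=a^{-p}+O(\varepsilon)$. As $\varepsilon^{-1}\lambda^{p-\kappa}=\varepsilon\lambda^p$, Condition~$(\textup{L}_\kappa)$ gives
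\begin{equation}\label{eq:M}
 M(\mu)=\tau\big(a^{-p}\big)\mu^p+O(\varepsilon\lambda^p),\qquad\tfrac14\lambda\leq\mu\leq3\lambda.
\end{equation}

\begin{lemma}\label{lem:Intertwine}
Set $R_\beta=\beta D\chi_\beta-\chi_\beta D_a$ and $R'_\beta=\beta\chi_\beta D-D_a\chi_\beta$. For $\xi\in\dom D$, we have
\begin{equation*}
 \int\big(\|R_\beta\xi\|^2+\|R'_\beta\xi\|^2\big)d\beta\lesssim\varepsilon^{-2}\|\xi\|^2+\varepsilon^2\|D\xi\|^2.
\end{equation*}
\end{lemma}

\begin{proof}
Write $\chi(u)=\int\hat\chi(t)e^{itu}dt$. By~\eqref{eq:Duhamel}, $\chi_\beta$ lies in $\sA_1$, and
\begin{equation*}
 [D,\chi_\beta]=\varepsilon^{-\frac12}\int\hat\chi(t)e^{-it\beta/\varepsilon}\big[D,e^{ita/\varepsilon}\big]dt.
\end{equation*}
For every $\xi\in\sH$, Plancherel's theorem in $\beta$ and~\eqref{eq:Duhamel} give
\begin{equation*}
 \int\|[D,\chi_\beta]\xi\|^2d\beta=2\pi\int|\hat\chi(t)|^2\big\|\big[D,e^{ita/\varepsilon}\big]\xi\big\|^2dt\lesssim\varepsilon^{-2}\|\xi\|^2.
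\end{equation*}
We also have $\int\|\chi_\beta(\beta-a)\xi\|^2d\beta\leq\varepsilon^2\|\xi\|^2$ and $\int\|\chi_\beta\xi\|^2d\beta=\|\xi\|^2$. The lemma follows from these three estimates and the identities
\begin{equation*}
 R_\beta=\chi_\beta(\beta-a)D-\chi_\beta b+\beta[D,\chi_\beta],\qquad
 R'_\beta=\chi_\beta(\beta-a)D-\chi_\beta b-a^{\frac12}[D,\chi_\beta]a^{\frac12}.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of the remainder estimate}
Define probability measures on $[0,\infty)$ by
\begin{equation*}
 \pi_j(I)=\int\big\|\car_I(\beta|D|)\chi_\beta\xi_j\big\|^2d\beta.
\end{equation*}
Then $\sum_j\pi_j([0,\mu])=M(\mu)$. In view of~\eqref{eq:M}, it suffices to show that
\begin{equation}\label{eq:Goal}
 \sum_jd_j=O(\varepsilon\lambda^p),\qquad\text{where }d_j:=\big|\pi_j([0,\lambda])-\car_{[0,\lambda]}(|\omega_j|)\big|.
\end{equation}

Suppose that $|\omega_j|\leq2\lambda$. Then $\|D\xi_j\|\lesssim\lambda$. By Lemma~\ref{lem:Intertwine} there is a constant $C_0$ such that, with $L=C_0\varepsilon\lambda$,
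\begin{equation*}
 \int\big(x-|\omega_j|\big)^2d\pi_j(x)\leq\int\|(\beta D-\omega_j)\chi_\beta\xi_j\|^2d\beta=\int\|R_\beta\xi_j\|^2d\beta\leq L^2.
\end{equation*}
We use Chebyshev's inequality twice. First, $\pi_j$ has mass at least $\frac34$ within distance $2L$ of $|\omega_j|$. By~\eqref{eq:M}, any subinterval of $[\frac12\lambda,2\lambda]$ of length at most $L$ therefore contains $O(\varepsilon\lambda^p)$ of the numbers $|\omega_j|$. Second,
\begin{equation*}
 d_j\leq\min\big(1,L^2(|\omega_j|-\lambda)^{-2}\big).
\end{equation*}
Cutting $[\frac12\lambda,2\lambda]$ into intervals of length $L$, we see that the indices with $|\omega_j|$ in this range contribute $O(\varepsilon\lambda^p\sum_{n\geq1}n^{-2})$ to~\eqref{eq:Goal}. There are $O(\lambda^p)$ indices with $|\omega_j|<\frac12\lambda$, and each contributes $O(\varepsilon^2)$.

It remains to treat the indices with $|\omega_j|>2\lambda$. Set $F=\car_{(2\lambda,\infty)}(|D_a|)$ and $G_\beta=F\chi_\beta E_{\lambda/\beta}$. These indices contribute $\int\|G_\beta\|_2^2d\beta$. We have
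\begin{equation*}
 D_aG_\beta=G_\beta\,\beta DE_{\lambda/\beta}-FR'_\beta E_{\lambda/\beta},
\end{equation*}
and so $2\lambda\|G_\beta\|_2\leq\lambda\|G_\beta\|_2+\|R'_\beta E_{\lambda/c_1}\|_2$. Applying Lemma~\ref{lem:Intertwine} to an orthonormal basis of the range of $E_{\lambda/c_1}$, we get
\begin{equation*}
 \int\|G_\beta\|_2^2\,d\beta\lesssim\lambda^{-2}\lambda^p(\varepsilon\lambda)^2=\varepsilon^2\lambda^p.
\end{equation*}
This proves~\eqref{eq:Goal}, and with it the estimate of Theorem~\ref{thm:Rem}.\qed

\appendix

\section{Optimality of the Exponents}\label{app:Opt}
This appendix contains the examples announced in Theorems~\ref{thm:CSZ}, \ref{thm:Zeta} and~\ref{thm:Rem}. In each of them, $\sA$ is the unital algebra generated by $a$. We use the matrices $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.

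\subsection{Complex powers and zeta functions}
Given $\omega\in\R$, define operators on $\bigoplus_{n\geq1}\C^2$ by
\begin{equation*}
 D=\bigoplus_nn^{\frac1p}e^{-\sigma_3/\alpha},\qquad a=\bigoplus_ne^{t_n\sigma_1},\qquad t_n=n^{-\frac1p}\cos(\omega\log n).
\end{equation*}
The commutator $[D,a]$ is bounded, so we get a $p$-summable spectral triple. We have $T(s)=\bigoplus n^{-\alpha s/p}T_0(t_n,s)$, where
\begin{equation*}
 T_0(t,s)=\big(e^{t\sigma_1/2}e^{\sigma_3}e^{t\sigma_1/2}\big)^s-e^{s\sigma_3}e^{st\sigma_1}=t\big(\coth(1)\sinh(s)-se^{s\sigma_3}\big)\sigma_1+O(t^2).
\end{equation*}
The coefficient of $t$ vanishes only for $s=0$. So, if $\omega=0$ and $s\neq0$, the norm of the $n$-th block of $T(s)$ is asymptotic to a positive multiple of $n^{-(\alpha\Re s+1)/p}$. This proves the last assertion of Theorem~\ref{thm:CSZ}.

The eigenvalues of $e^{t\sigma_1/2}e^{\sigma_3}e^{t\sigma_1/2}$ are $e^{\pm\rho}$, where $\cosh\rho=\cosh(1)\cosh t$. Thus $\rho=1+\frac12\coth(1)t^2+O(t^4)$, and, locally uniformly in $s$,
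\begin{equation*}
 \Tr[T_0(t,s)]=2\cosh(s\rho)-2\cosh(s)\cosh(st)=\gamma(s)t^2+O(t^4),
\end{equation*}
with $\gamma(s)=s(\coth(1)\sinh s-s\cosh s)$. Set $u=(\alpha s+2)/p$, and let $\zeta$ be Riemann's zeta function. Up to a function holomorphic on $\alpha\Re s>p-4$, we find that $\Tr[T(s)]$ equals
\begin{equation*}
 \tfrac14\gamma(s)\big(2\zeta(u)+\zeta(u+2i\omega)+\zeta(u-2i\omega)\big).
\end{equation*}
As $\gamma$ is entire and not identically zero, we can choose $\omega\neq0$ so that $\gamma$ does not vanish at $s_0=\alpha^{-1}(p-2+2ip\omega)$. Then $s_0$ is a pole, which proves the last assertion of Theorem~\ref{thm:Zeta}.

\subsection{Remainders}
Let $0<\kappa<p$. Let $(\varphi_n)_{n\geq1}$ be the van der Corput sequence. It satisfies $\#\{n\leq N;\,\varphi_n\in J\}=N|J|+O(\log N)$, uniformly over intervals $J\subseteq[0,1]$ (see~\cite[Chapter~2]{KN}). Consider the points $(\beta_n,x_n)=(1+\varphi_n,n^{1/p})$ and the measure $\mathfrak m=d\beta\otimes px^{p-1}dx$. For every rectangle $R\subseteq[1,2]\times[0,\lambda]$ with sides parallel to the axes, and $\lambda\geq2$,
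\begin{equation}\label{eq:Disc}
 \#\{n;\ (\beta_n,x_n)\in R\}=\mathfrak m(R)+O(\log\lambda).
\end{equation}

Our base example is $a=\op{diag}(\beta_n)$ and $D=\op{diag}(x_n)$, with $\tau(f(a))=\int_1^2f$. A monotone function with values in $[0,1]$ is an average of indicator functions of intervals. To check Condition~$(\textup{L}_\kappa)$ it is thus enough to show that
\begin{equation}\label{eq:Box}
 \Tr[\car_J(a)E_\lambda]=|J|\lambda^p+O(\lambda^{p-\kappa})
\end{equation}
uniformly over intervals $J\subseteq[1,2]$. By~\eqref{eq:Disc} this holds in the base example. We now modify that example near each of the scales $\Lambda=8^m$, with $m$ large.

\smallskip
\emph{The case $\kappa\leq1$.} Set $\varepsilon=\Lambda^{-\kappa/2}$. Whenever $\Lambda<\beta_nx_n\leq(1+\varepsilon)\Lambda$, replace $x_n$ by $\Lambda/\beta_n$. This affects the contribution of $n$ to~\eqref{eq:Box} only if $\Lambda/\beta_n\leq\lambda<x_n$. In that case $\frac12\Lambda\leq\lambda\leq2\Lambda$, and
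\begin{equation*}
 (\beta_n,x_n)\in\big[\Lambda/\lambda,(1+\varepsilon)\Lambda/\lambda\big]\times\big[\lambda,(1+\varepsilon)\lambda\big].
\end{equation*}
By~\eqref{eq:Disc} there are $O(\varepsilon^2\Lambda^p+\log\Lambda)=O(\lambda^{p-\kappa})$ such points, so~\eqref{eq:Box} still holds.

The strip $\Lambda<\beta x\leq(1+\varepsilon)\Lambda$, $1\leq\beta\leq2$, contains $\gtrsim\varepsilon^{-1}$ disjoint rectangles of measure $\gtrsim\varepsilon^2\Lambda^p=\Lambda^{p-\kappa}$. By~\eqref{eq:Disc}, the new counting function $N_a$ has a jump of size $\gtrsim\Lambda^{p-\kappa/2}$ at $\Lambda$. Its remainder is therefore not $o(\lambda^{p-\kappa/2})$.

\smallskip
\emph{The case $\kappa>1$.} Here we keep $D$ and conjugate $a$ on finite blocks. Set $\ell=\Lambda^{1/2}$, and fix a small $\delta>0$. For each $\beta\in[\frac54,\frac74]\cap20\ell^{-1}\Z$, set
\begin{equation*}
 x=(\Lambda-\ell)/\beta,\qquad u=\ell/\beta,\qquad v=\ell/x.
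\end{equation*}
Let $J_\pm$ be the intervals with left endpoints $\beta\pm v$ and length $\delta v$. Let $I_\pm$ be the intervals with left endpoints $x\pm u$ such that $\int_{I_\pm}t^{p-1}dt=\delta ux^{p-1}$; their lengths are at most $2\delta u$. The convex hulls of the sets $I_-\cup I_+$ are disjoint for different pairs $(\Lambda,\beta)$.

The four rectangles $J_\pm\times I_\pm$ have the same measure, which is of order $\Lambda^{p-1}$. By~\eqref{eq:Disc} we can select the same number $M\gtrsim\Lambda^{p-1}$ of points in each of them, leaving out only $O(\log\Lambda)$ points. Order the corresponding $4M$ basis vectors so that, on their span $\C^2\otimes\C^{2M}$,
\begin{equation*}
 D=x+u\,\sigma_3\otimes1+O(\delta u).
\end{equation*}
Arrange the selected $\beta_n$ into a diagonal matrix $\tilde a=\beta+v\,\sigma_3\otimes1+O(\delta v)$. Let $U$ be the tensor product of the unitary Fourier matrices of sizes $2$ and $2M$. On this block, replace $a$ by
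\begin{equation*}
 U\tilde aU^*=\beta+v\,\sigma_1\otimes1+O(\delta v).
\end{equation*}
As $uv=O(1)$, the commutators with $D$ are uniformly bounded, and we obtain a second spectral triple.

We check that it satisfies~\eqref{eq:Box}. All entries of $U$ have modulus $(4M)^{-1/2}$. Counting selected points only, the contribution of the block to~\eqref{eq:Box} changes from
\begin{equation*}
 \#\{\beta_n\in J,\ x_n\leq\lambda\}\qquad\text{to}\qquad(4M)^{-1}\#\{\beta_n\in J\}\,\#\{x_n\leq\lambda\}.
\end{equation*}
The restriction of $\mathfrak m$ to $(J_-\cup J_+)\times(I_-\cup I_+)$ is a product measure, so by~\eqref{eq:Disc} these numbers differ by $O(\log\Lambda)$. They are equal unless $\lambda$ lies in the convex hull of $I_-\cup I_+$, which happens for at most one block. Thus~\eqref{eq:Box} holds.

Finally, we compare the values of $N_a(\Lambda)$, that is, the numbers of singular values of $Da$ in $[0,\Lambda]$. Up to an error $O(\delta\ell+1)$, the singular values on a block at scale $\Lambda$ are as follows. In the base example they are $\Lambda-3\ell$, $\Lambda-\ell$ and $\Lambda+\ell$, taken $M$, $2M$ and $M$ times. In the second example, $Da=\Lambda-\ell+\ell(\sigma_1+\sigma_3)\otimes1+O(\delta\ell+1)$, so they are $\Lambda-\ell\pm\sqrt2\,\ell$, each taken $2M$ times. For $\delta$ small, the block contributes $3M$ to $N_a(\Lambda)$ in the first case and $2M$ in the second. Blocks at other scales contribute equally in both cases.

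There are $\gtrsim\ell$ blocks at scale $\Lambda$, so the two values of $N_a(\Lambda)$ differ by $\gtrsim\Lambda^{p-1/2}$. Both triples satisfy Condition~$(\textup{L}_\kappa)$ and have the same leading term. Hence the remainder is not $o(\lambda^{p-1/2})$ for at least one of them. This completes the proof of Theorem~\ref{thm:Rem}.

\end{document}
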